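\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of concavity breaking for the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Weinkove showed that for $0\le \alpha<1/2$, a solution of the one-phase Stefan problem with $\alpha$-concave initial data can lose both its $\alpha$-concavity and the convexity of its domain instantly. We give a short proof of this theorem. The initial data is an explicit function plus a correction supported near the boundary, and its $\alpha$-concavity follows from a single estimate valid on the whole domain.
\end{abstract}

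\maketitle

\section{Introduction}

The one-phase Stefan problem describes a liquid which melts the solid surrounding it. At time $t$ the liquid fills a domain $\Omega_t\subset\mathbb{R}^n$, and its temperature $u>0$ obeys
\begin{equation}\label{heat}
u_t=\Delta u \ \textrm{ in } \Omega_t, \qquad u=0 \ \textrm{ on } \partial\Omega_t.
\end{equation}
The free boundary advances with normal speed $|\nabla u|$. In other words, its normal trajectories $X(t)\in\partial\Omega_t$ satisfy
\begin{equation}\label{stefan}
\dot X(t)=-\nabla u(X(t),t).
\end{equation}
See \cite{F,H,M} for the existence and uniqueness theory.

On a fixed convex domain the heat flow preserves log concavity, by a theorem of Brascamp-Lieb \cite{BL}. For the porous medium equation, concavity of the square root of the pressure is preserved (Daskalopoulos-Hamilton-Lee \cite{DHL}), while under weaker hypotheses the support can become nonconvex \cite{IS,CW2}. For the Stefan problem, Chau-Weinkove \cite{CW1} proved that $\alpha$-concavity is not preserved for any $\alpha\in[0,1/2)$. The purpose of this note is to give a simpler proof of their result.

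We use the definitions of \cite{CW1}. For $k\ge2$, a \emph{nondegenerate $C^k$ solution} on $[0,T]$ with initial data $(\Omega_0,u_0)$ consists of a relatively open set $\Omega\subset\mathbb{R}^n\times[0,T]$, whose time slices $\Omega_t$ are bounded domains, and a function $u\in C^k(\ov\Omega)$ which is positive on $\Omega$. The pair must equal $(\Omega_0,u_0)$ at $t=0$, solve \eqref{heat} and \eqref{stefan}, and have $\nabla u\ne0$ on every $\partial\Omega_t$. Here $C^k$ is the parabolic class, in which a time derivative counts as two space derivatives. A positive $C^2$ function $v$ on a domain is \emph{$\alpha$-concave} if
\begin{equation}\label{alpha}
vv_{\xi\xi}-(1-\alpha)v_\xi^2\le0
\end{equation}
at every point and for every unit vector $\xi$, where subscripts denote directional derivatives. This says that $D^2v^\alpha\le0$ if $\alpha>0$, and that $D^2\log v\le0$ if $\alpha=0$.

\begin{theorem}[Chau-Weinkove \cite{CW1}]\label{main}
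Let $k\ge2$ and $0\le\alpha<1/2$. There are a smoothly bounded convex domain $\Omega_0\Subset\mathbb{R}^2$ and a function $u_0\in C^\infty(\ov\Omega_0)$, positive in $\Omega_0$ and zero on $\partial\Omega_0$, such that:
\begin{enumerate}
\item[(i)] $u_0$ is $\alpha$-concave on $\Omega_0$.
\item[(ii)] $\nabla u_0\neq0$ everywhere on $\partial\Omega_0$.
\item[(iii)] For some $T>0$, the Stefan problem with data $(\Omega_0,u_0)$ has a unique nondegenerate $C^k$ solution $(\Omega,u)$ on $[0,T]$. For every $t\in(0,T]$, the domain $\Omega_t$ is not convex and $u|_{\Omega_t}$ is not $\alpha$-concave.
\end{enumerate}
\end{theorem}

The mechanism is that of \cite{CW1}: the initial boundary has a flat side, along which the speed $|\nabla u_0|$ is strictly convex. The difficulty is to find such data which is $\alpha$-concave and also satisfies the compatibility conditions that a $C^k$ solution requires. In \cite{CW1} this is done by modifying a radial function, prescribing the boundary slope through an ODE, expanding a Hessian determinant near the boundary, and extending to the interior by a smoothing lemma for concave functions.

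We start instead from a concave defining function multiplied by a power of an affine function. This product, on essentially the same domain as ours, appears in recent work of Chau-Weinkove on the $p$-Laplacian evolution equation \cite[Section 3]{CW3}. No compatibility conditions are imposed there, and the product violates even the first one for the Stefan problem. Repairing it changes the second derivatives by a definite amount. Our contribution is the observation that \emph{any} correction vanishing to second order on the boundary, once cut off in a thin layer, is small compared with $-D^2\log$ of the product. So the compatibility conditions can be solved with no regard to concavity, and the correction never has to be computed. None of the four steps from \cite{CW1} listed above is needed, nor is the determinant calculation of \cite{CW3}. As in \cite{CW1}, the one outside ingredient is the classical short time existence and uniqueness theorem.

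Section \ref{prelim} recalls that theorem and an elementary fact about concave functions. We build the initial data in Section \ref{construct} and prove Theorem \ref{main} in Section \ref{breaking}.

\section{Preliminaries}\label{prelim}

\subsection{Compatibility conditions and short time existence}
Differentiate the identity $u(X(t),t)=0$ a total of $j$ times in $t$, substituting $\Delta u$ for $u_t$ and $-\nabla u$ for $\dot X$ at each step. The result is an equation $B_j[u]=0$ on $\partial\Omega_t$; for instance $B_1[u]=\Delta u-|\nabla u|^2$. The first substitution raises the order of a spatial derivative by two and the second by one, so by induction
\begin{equation}\label{Bj}
B_j[u]=\Delta^ju+\big(\textrm{a polynomial in the spatial derivatives of $u$ of order at most } 2j-1\big).
\end{equation}
The \emph{$j$th compatibility condition} is that $B_j[u_0]=0$ on $\partial\Omega_0$.

We state Hanzawa's existence theorem \cite{H} (see also \cite{M}) in the form in which it is used in \cite{CW1}. Uniqueness holds on every time interval, even among weak solutions \cite{F}, so we are free to decrease $T$.

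\begin{theorem}\label{hanzawa}
For each $k\ge2$ there is an integer $N$ with the following property. Let $\Omega_0$ be a bounded domain with smooth connected boundary. Let $u_0\in C^\infty(\ov\Omega_0)$ be positive in $\Omega_0$, and suppose that on $\partial\Omega_0$ we have $u_0=0$, $\nabla u_0\ne0$ and $B_1[u_0]=\dots=B_N[u_0]=0$. Then for all sufficiently small $T>0$ there is exactly one nondegenerate $C^k$ solution on $[0,T]$ with initial data $(\Omega_0,u_0)$.
\end{theorem}

\subsection{An elementary lemma about concave functions}
Condition \eqref{alpha} is pointwise, so it makes sense on nonconvex domains. The following standard connectedness argument excludes them.

\begin{lemma}\label{local}
Let $W$ be a bounded domain and let $v\in C^2(\ov W)$ be positive in $W$ and zero on $\partial W$. If $v$ is $\alpha$-concave for some $\alpha\ge0$, then $W$ is convex.
\end{lemma}

\begin{proof}
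By \eqref{alpha}, $\log v$ is concave on each segment $[P,R]\subset W$, and so $v\ge\min(v(P),v(R))$ on it. Fix $P\in W$. The set of $R\in W$ with $[P,R]\subset W$ is open and contains $P$. It is also closed in $W$, because $\{v\ge c\}$ is a compact subset of $W$ for each $c>0$. Hence it is all of $W$.
\end{proof}

\section{Construction of the initial data}\label{construct}

Fix $N\ge1$ and $\alpha\in[0,1/2)$. Since $\alpha<1/2$, we can choose $m$ with
\begin{equation}\label{m}
m>1 \quad\textrm{and}\quad \alpha(1+m)<1.
\end{equation}
Take a smooth convex function $G\ge0$ on $\mathbb{R}$ with $G=0$ on $[-1,1]$ and $G(\pm2)>1$. Following \cite[Section 3]{CW3}, define
$$\rho=1-G(x)-y^2,\qquad \Omega_0=\{\rho>0\},\qquad w=(2+x)^m\rho.$$
The function $\rho$ is concave with maximum value $1$, so $\nabla\rho\ne0$ where $\rho=0$. Thus $\Omega_0$ is a convex domain with smooth boundary, and $\ov\Omega_0\subset(-2,2)\times[-1,1]$. The function $w$ is smooth on $\ov\Omega_0$ and positive in $\Omega_0$, while $w=0$ and $\nabla w\ne0$ on $\partial\Omega_0$. The boundary contains the segment $I=[-1,1]\times\{1\}$, where
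\begin{equation}\label{slope}
\nabla w=\big(0,\,-2(2+x)^m\big).
\end{equation}

At a point of $\Omega_0$, and for a unit vector $\xi=(\xi_1,\xi_2)$, write
$$p=\frac{w_\xi}{w},\qquad q=\frac{w_{\xi\xi}}{w},\qquad Q=-(\log w)_{\xi\xi}=p^2-q.$$

\begin{proposition}\label{model}
We have $Q\ge1/16$ and $p^2\le(1+m)Q$.
\end{proposition}

\begin{proof}
Put $r=\rho_\xi/\rho$ and $s=\xi_1/(2+x)$. Since $0<\rho\le1$ and $G''\ge0$,
$$p=r+ms,\qquad Q=r^2+ms^2+\frac{G''\xi_1^2+2\xi_2^2}{\rho}\ge r^2+ms^2+2\xi_2^2.$$
The first claim follows from $ms^2\ge\xi_1^2/16$. The second is the Cauchy-Schwarz inequality $(r+ms)^2\le(1+m)(r^2+ms^2)$, as in the usual proof that geometric means of concave functions are concave.
\end{proof}

We now make $w$ compatible without changing its gradient on the boundary.

\begin{theorem}\label{data}
There is a function $u_0\in C^\infty(\ov\Omega_0)$ such that:
\begin{enumerate}
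\item[(a)] On $\partial\Omega_0$ we have $u_0=0$, $\nabla u_0=\nabla w$ and $B_1[u_0]=\dots=B_N[u_0]=0$.
\item[(b)] In $\Omega_0$ the function $u_0$ is positive and $\alpha$-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{CW1}, we solve the $j$th condition by adjusting the normal derivative of order $2j$. Set $v_0=w$, and for $j=1,\dots,N$ define smooth functions on $\ov\Omega_0$ by
$$a_j=-\frac{B_j[v_{j-1}]}{(2j)!\,(|\nabla w|^2+w^2)^j},\qquad v_j=v_{j-1}+a_jw^{2j}.$$
On $\partial\Omega_0$, all derivatives of $a_jw^{2j}$ of order less than $2j$ vanish, and
$$\Delta^j(a_jw^{2j})=(2j)!\,a_j|\nabla w|^{2j}=-B_j[v_{j-1}].$$
By \eqref{Bj}, the $j$th step therefore achieves the $j$th compatibility condition and preserves the earlier ones. So $v_N$ satisfies (a), and $v_N=w+bw^2$ for some $b\in C^\infty(\ov\Omega_0)$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $0<\ve<1$, define
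$$u_0=w+b\,\theta(w),\qquad\textrm{where } \theta(\tau)=\tau^2\chi(\tau/\ve).$$
Near $\partial\Omega_0$ we have $u_0=v_N$, so (a) holds for every $\ve$.

It remains to prove (b) for small $\ve$. The function $b$ does not depend on $\ve$, and the constants below are independent of $\ve$, of $\xi$ and of the point of $\Omega_0$. Since $\theta(\tau)=0$ for $\tau\ge\ve$, the three quantities $\theta(w)/w$, $\theta'(w)$ and $w\theta''(w)$ are all $O(\ve)$. By Proposition \ref{model}, $1+|p|=O(\sqrt Q)$ and $1+p^2+|q|=O(Q)$. Hence
\begin{align*}
\frac{u_0}{w}&=1+b\,\frac{\theta}{w}=1+O(\ve),\\
\frac{(u_0)_\xi}{w}&=p+b_\xi\frac{\theta}{w}+b\,\theta'p=p+O(\ve\sqrt Q),\\
\frac{(u_0)_{\xi\xi}}{w}&=q+b_{\xi\xi}\frac{\theta}{w}+2b_\xi\theta'p+b\,w\theta''p^2+b\,\theta'q=q+O(\ve Q).
\end{align*}
The first line shows that $u_0>0$ in $\Omega_0$ for small $\ve$. Together the three lines give
$$\frac{u_0(u_0)_{\xi\xi}-(1-\alpha)(u_0)_\xi^2}{w^2}=-Q+\alpha p^2+O(\ve Q)\le-\big(1-\alpha(1+m)-C\ve\big)Q,$$
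where we used Proposition \ref{model} again. By \eqref{m}, this is negative for small $\ve$.
\end{proof}

\section{Convexity breaking}\label{breaking}

We now prove Theorem \ref{main}. Given $k$, take $N$ from Theorem \ref{hanzawa} and $u_0$ from Theorem \ref{data}. Then (i) and (ii) hold, and for all small $T>0$ there is a unique nondegenerate $C^k$ solution $(\Omega,u)$ on $[0,T]$. To see that convexity is lost we compare three boundary points, as in \cite[Section 6]{CW2}.

Since $k\ge2$, the function $u$ is $C^1$ in $(x,y,t)$ up to the free boundary, and $u_y<0$ on $I\times\{0\}$ by \eqref{slope}. By the implicit function theorem, in a neighborhood of $I\times\{0\}$ the set $\Omega$ is given by $y<h(x,t)$ for a $C^1$ function $h$. For $|x|\le1$ we have $h(x,0)=1$, and \eqref{stefan} and \eqref{slope} give $h_t(x,0)=2(2+x)^m$. Therefore
$$\frac{h(-1,t)+h(1,t)}{2}-h(0,t)=\big(1+3^m-2\cdot2^m\big)\,t+o(t).$$
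The coefficient of $t$ is positive because $m>1$. So if $T$ is small and $0<t\le T$, the midpoint of the two boundary points $(\pm1,h(\pm1,t))$ is close to $(0,1)$ and lies strictly above the graph of $h(\cdot,t)$. It is thus outside $\ov\Omega_t$. Hence $\Omega_t$ is not convex, and by Lemma \ref{local}, $u|_{\Omega_t}$ is not $\alpha$-concave. This proves (iii), and with it Theorem \ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), no. 4, 366--389.

\bibitem{CW1} A. Chau and B. Weinkove, \emph{The Stefan problem and concavity}, Calc. Var. Partial Differential Equations \textbf{60} (2021), no. 5, Paper No. 176; arXiv:2004.04284.

\bibitem{CW2} A. Chau and B. Weinkove, \emph{Non-preservation of $\alpha$-concavity for the porous medium equation}, Adv. Math. \textbf{440} (2024), Paper No. 109520; arXiv:2011.03063.

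\bibitem{CW3} A. Chau and B. Weinkove, \emph{The $p$-Laplacian evolution equation and power concavity}, preprint (2026), arXiv:2612.11218.

\bibitem{DHL} P. Daskalopoulos, R. Hamilton and K.-A. Lee, \emph{All time $C^\infty$-regularity of the interface in degenerate diffusion: a geometric approach}, Duke Math. J. \textbf{108} (2001), no. 2, 295--327.

\bibitem{F} A. Friedman, \emph{The Stefan problem in several space variables}, Trans. Amer. Math. Soc. \textbf{133} (1968), 51--87.

\bibitem{H} E. Hanzawa, \emph{Classical solutions of the Stefan problem}, T\^ohoku Math. J. (2) \textbf{33} (1981), 297--335.

\bibitem{IS} K. Ishige and P. Salani, \emph{Convexity breaking of the free boundary for porous medium equations}, Interfaces Free Bound. \textbf{12} (2010), no. 1, 75--84.

\bibitem{M} A. M. Meirmanov, \emph{The Stefan problem}, Walter de Gruyter, Berlin, 1992.

\end{thebibliography}

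\end{document}
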